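\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hr}{\widetilde{H^r}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
\textbf{\large An exact quantization rule for excitons in carbon nanotubes}
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

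\begin{abstract}
We determine the whole negative spectrum of the Coulomb Hamiltonian on a cylinder of small radius. The eigenvalues are exactly the roots of two equations built from Gamma functions and three convergent power series. It follows that every eigenvalue has a convergent small radius expansion. We also find the error of the one-dimensional model of Cornean, Duclos and Ricaud, with its leading constant and uniformly up to the threshold. The results extend to nanowires and to hydrogen in a strong magnetic field.
\end{abstract}

\tableofcontents

\section{Introduction}

The optical spectrum of a semiconducting nanotube is dominated by excitons. In the effective mass picture, an exciton is a bound state of two opposite charges moving on a cylinder of radius $r$. In suitable units their relative motion is governed by
\begin{equation}\label{cyl}
\Hr=-\frac12(\partial_x^2+\partial_y^2)-\frac{1}{\sqrt{x^2+4r^2\sin^2\frac{y}{2r}}}
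\quad\mbox{in }L^2(\R\times rS^1).
\end{equation}
For small $r$ the motion is almost one-dimensional. Since $1/|x|$ is not locally integrable, the radius survives in the limit through a logarithm, as does the cut-off in Loudon's one-dimensional hydrogen atom \cite{L}.

Continuing \cite{CDP}, Cornean, Duclos and Ricaud \cite[Theorem 5.1]{CDR} proved that below a fixed negative energy the spectrum of $\Hr$ approaches that of a solvable operator $H_C$ on the line. They left the speed of convergence open; the estimates in their proof carry powers of $r$ no larger than $1/2$. The sequel \cite{CPR} compares $H_C$ with variational calculations. Related limits are treated in \cite{OV,G}. For hydrogen in a strong magnetic field, the corresponding approximate eigenvalue equation goes back to \cite{HH}. Rigorous ground state asymptotics for that problem were given in \cite{AHS}, and effective Hamiltonians in \cite{BD}.

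We show here that for small $r$ the approximate equations can be replaced by exact ones. A number $E=-1/(2\alpha^2)$ is an even, respectively odd, eigenvalue of $\Hr$ precisely when
$$
\cot\pi\alpha=\cot(\pi\ell)\tanh(\ell\Lambda_+),\quad\mbox{respectively}\quad
\tan\pi\alpha=\tan(\pi\ell)\tanh(\ell\Lambda_-).
$$
Here $\ell=2r+\dots$ is a convergent power series in $r$ and $r^2E$, and $\Lambda_\pm$ are explicit up to two more such series. In particular, the error made by $H_C$ has the exact order $r|\ln r|$ for the ground state, $n^{-3}r/\ln^2r$ for the $n$-th even excited state, and $n^{-3}r^2|\ln r|$ for the $n$-th odd state, uniformly in $n$. The complete statement is Theorem \ref{main}. It also covers nanowires and hydrogen in a strong magnetic field, two extensions suggested in \cite{CDR}.

The proof has three steps:
\begin{enumerate}
\item Away from the origin, we transform the eigenvalue equation into a $2\times2$ system solved by Whittaker functions. The transformation is analytic in the energy across the threshold, and it absorbs both the higher transverse modes and the non-Coulombic tail of the potential;
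\item We show that the region near the origin imposes one linear condition on that system, again with analytic coefficients;
\item We ask when the decaying solution satisfies this condition.
\end{enumerate}
The first step adapts Birkhoff's standard form \cite{Bi} to an operator valued equation, using Gevrey series and truncated Laplace transforms (see \cite{Ba} for these tools). The second is in the spirit of quantum defect theory \cite{Se}. The idea of encoding a long range tail in an energy dependent angular momentum $\ell$ is known for scalar radial equations in physics \cite{Ca,MST}.

\section{The mathematical model}

\subsection{The transverse structure}

Let $\Omega$ be a probability space and $\h=L^2(\Omega)$. We write $\av{f}$ for the mean of $f$, $\Pi$ for the projection on the constants, and $Q=1-\Pi$. Given an operator $T$ in $\h$ and a function $\rho$ on $\Omega$, we consider
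\begin{equation}\label{general}
\Hr=-\frac12\partial_x^2+\frac{T}{2r^2}-\frac1{\sqrt{x^2+r^2\rho^2}}\quad\mbox{in }L^2(\R;\h).
\end{equation}
Put $V(s)=(s^2+\rho^2)^{-1/2}$. The following assumptions are in force throughout.
\begin{enumerate}
\item[(H1)] $T$ is self-adjoint and commutes with complex conjugation. Moreover $T1=0$ and $T\ge\tau Q$ for some $\tau>0$. We denote by $R$ the inverse of $T$ on ${\rm Ran}\,Q$, extended by $R1=0$.
\item[(H2)] $\rho$ is a.e.\ positive and not constant, $\ln\rho\in\h$ and $\av{\ln\rho}=0$. There are $t_0,C_R>0$ such that $e^{t_0\rho}\in\h$ and $\|e^{-t\rho}Rf\|\le C_R\|e^{-t\rho}f\|$ for $f\in\h$, $0\le t\le t_0$.
\item[(H3)] For $u\in\cD:=H^1(\R;\h)\cap L^2(\R;D(T^{1/2}))$ one has
$$\int_\R\av{V|u|^2}\,ds\le C_V\big(\|u'\|^2+\|T^{1/2}u\|^2+\|u\|^2\big).$$
\end{enumerate}
The last part of (H2) is automatic if $\rho$ is bounded. The condition $\av{\ln\rho}=0$ only fixes the meaning of $r$, because \eqref{general} is invariant under $(\rho,T,r)\mapsto(c\rho,c^{-2}T,r/c)$.

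The substitution $y=r\omega$ brings \eqref{cyl} to the form \eqref{general}, with $\Omega=S^1$, $T=-\partial_\omega^2$ and $\rho=2|\sin(\omega/2)|$. Here (H2) follows from $\ln\rho=-\sum_{n\ge1}n^{-1}\cos n\omega$, and (H3) is contained in \cite[Proposition 2.1]{CDR}. Two further examples are:
\begin{enumerate}
\item Two opposite charges, with masses $m_1,m_2$ and reduced mass $1$, in a wire $\R\times r\Sigma$, where $\Sigma\subset\R^2$ is a bounded domain. Then $T$ is the Dirichlet operator $-m_1^{-1}\Delta_{y_1}-m_2^{-1}\Delta_{y_2}$ on $\Sigma^2$ minus its lowest eigenvalue, and $\rho=|y_1-y_2|$;
\item Hydrogen with a fixed nucleus in a magnetic field of strength $r^{-2}$, at angular momentum $j$ about the field, the energy being measured from the threshold of that sector. Then $T=-\Delta_y+|y|^2/4-|j|-1$ on this sector of $L^2(\R^2)$, and $\rho=|y|$.
\end{enumerate}
In both cases one divides by the transverse ground state to obtain (H1) and rescales $\rho$ as above, while (H3) follows from Hardy's inequality in $\R^3$. In the second case the weighted bound on $R$ is the Combes--Thomas estimate \cite{CT}: since $\nabla\rho$ is bounded, $e^{-t\rho}Te^{t\rho}$ is an analytic family of type (B), and its reduced resolvent at $0$ stays bounded for small $t$.

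\subsection{Scaling and parity}

With $x=rs$, the operator $2r^2(\Hr-E)$ becomes
\begin{equation}
\cP_{r,z}:=-\partial_s^2+T+z-2rV,\qquad z=-2r^2E.
\end{equation}
For small $r>0$, (H3) shows that $\cP_{r,0}$ is self-adjoint with form domain $\cD$, and that $\cP_{r,0}\ge-2C_Vr$. Hence every negative spectral point $E=-1/(2\alpha^2)$, $\alpha>0$, satisfies
\begin{equation}\label{apriori}
\alpha\ge r^{2/3},\qquad z=r^2/\alpha^2\le r^{2/3}.
\end{equation}
From $V\le2\Pi V\Pi+2QVQ$ we get $\cP_{r,0}\ge(-\partial_s^2-4r\av V)\oplus0$ for small $r$. The function $\av V$ is locally integrable and bounded by $1/|s|$, so the negative spectrum is discrete. Weyl sequences in ${\rm Ran}\,\Pi$ then give $\sigma_{ess}(\Hr)=[0,\infty)$.

The operator commutes with $s\mapsto-s$. We identify its even and odd parts with operators on $s>0$ whose form domains are
$$\cD_+=\{u|_{s>0}:u\in\cD\},\qquad \cD_-=\{u\in\cD_+:u(0)=0\}.$$

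\subsection{The comparison operator $H_C$}

Let $\psi=\Gamma'/\Gamma$, let $\gamma$ be Euler's constant, and put
\begin{gather}
L:=\ln\frac1r-2\gamma,\qquad h_0(\alpha):=\psi(\alpha)+\frac1{2\alpha}-\ln\alpha,\\
f(\alpha):=\pi\cot\pi\alpha+h_0(\alpha)-L=\psi(1-\alpha)+\frac1{2\alpha}-\ln\alpha-L.\label{deff}
\end{gather}
The operator $H_C$ is defined on $L^2(\R)$ by the form
$$\frac12\|u'\|^2+2\ln(r/2)|u(0)|^2-{\rm fp}\int_\R\frac{|u(x)|^2}{|x|}\,dx,\qquad u\in H^1(\R),$$
where fp is Hadamard's finite part. Its essential spectrum is $[0,\infty)$. By \cite[Section 3.2]{CDR} its negative eigenvalues are simple. The odd ones are $-1/(2n^2)$, $n\ge1$. The even ones, which we call $E_n^C(r)$, $n\ge0$, equal $-1/(2\alpha^2)$ with $\alpha$ the unique zero of $f$ in $(n,n+1)$.

\begin{lemma}\label{lemf}
{\rm (i)}. We have $|h_0(\alpha)|\le 1/|\alpha|$ for $|\arg\alpha|\le\pi/4$. For positive non-integer $\alpha$ we have $-f'(\alpha)\ge\frac14(1+\alpha^{-2})$.

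{\rm (ii)}. Fix $C_0>0$. On the interval $\{\alpha\in(n,n+1):|f(\alpha)|\le C_0\}$, regard $E=-1/(2\alpha^2)$ as a function of $f$. As $r\to0$, uniformly on this interval and in $n$,
\begin{align*}
\frac1{2\alpha}&=L-\ln L+O(1),& \frac{dE}{df}&=-4(L-\ln L)+O(1)&&(n=0),\\
\alpha&=n+L^{-1}+O(L^{-2}),& \frac{dE}{df}&=-\frac{1+O(L^{-1})}{n^3L^2}&&(n\ge1).
\end{align*}
\end{lemma}

\begin{proof}
(i). Binet's formula \cite[6.3.21]{AS} reads
$$h_0(\alpha)=-\int_0^\infty\frac{2t}{e^{2\pi t}-1}\,\frac{dt}{t^2+\alpha^2}.$$
The first factor lies in $(0,1/\pi)$. This gives the bound on $h_0$, and also $0<h_0'(\alpha)\le1/(2\alpha^2)$ for $\alpha>0$. Now use $-f'=\pi^2/\sin^2\pi\alpha-h_0'$ and $\pi^2/\sin^2\pi\alpha\ge\max(1,\alpha^{-2})$.

(ii). We have $dE/df=1/(\alpha^3f')$. If $n=0$, then $\psi(1-\alpha)<0$, so \eqref{deff} forces $\alpha\to0$. Therefore $\frac1{2\alpha}-\ln\alpha=L+O(1)$ and $\alpha^3f'=-\frac\alpha2(1+O(\alpha))$. If $n\ge1$, then $\pi\cot\pi\alpha=L+O(1)$ and $f'=-L^2+O(L)$. The claims follow.
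\end{proof}

\subsection{Three constants}

By (H3) and $V\le1/s$, the function $V$ defines a bounded functional on $\cD_+$. Let $\varphi\in Q\cD_+$ be the weak solution of $(-\partial_s^2+T)\varphi=QV$ with the Neumann condition at $0$. Put $w(s)=\int_0^s\av V=\av{\arsinh(s/\rho)}$. Since $0\le\arsinh(s/\rho)-\ln(2s/\rho)\le\rho^2/(4s^2)$, we have $w(s)=\ln 2s+O(s^{-2})$ at infinity. Define
\begin{gather}
\beta:=\sqrt{\av{\rho^2}/2},\qquad \mu:=\av{\rho^2\ln\rho}/\av{\rho^2},\label{betamu}\\
\kappa:=2\int_0^\infty\big(w(s)^2-\ln^22s\big)\,ds+2\int_0^\infty\av{V\varphi}\,ds.\label{kappa}
\end{gather}
On the cylinder, $\beta=1$ and $\mu=1/2$. The next lemma is the reason why our rates are optimal.

\begin{lemma}\label{pos}
We have $\kappa>0$.
\end{lemma}

\begin{proof}
The second integral equals $\|\varphi'\|^2+\|T^{1/2}\varphi\|^2\ge0$. For the first, consider the random variables $X_1=\arsinh(s/\rho)$ and $X_2=\ln(2s/\rho)$. Then
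$$w^2-\ln^22s=\av{X_1^2-X_2^2}+\Var X_2-\Var X_1.$$
The map $X_2\mapsto X_1=\arsinh(e^{X_2}/2)$ has derivative in $(0,1)$, and $X_2$ is not constant. Hence $\Var X_2>\Var X_1$ for every $s$. By Fubini's theorem the remaining term has integral $\av\rho\int_0^\infty(\arsinh^2t-\ln^22t)\,dt$. This is zero, since the primitive
$$t\arsinh^2t-2\sqrt{1+t^2}\,\arsinh t-t\ln^22t+2t\ln 2t$$
tends to $0$ at both ends.
\end{proof}

\section{A solvable effective system}

From now on, \emph{analytic} means holomorphic in $(r,z)$ near $(0,0)\in\C^2$ and real for real $(r,z)$. The neighbourhood will be shrunk finitely many times. Let $e_1,e_2$ be the standard columns of $\C^2$, and set
$$Z=\begin{pmatrix}0&1\\z&0\end{pmatrix},\quad Z_0=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
N=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad S=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
We look for solutions of $\cP_{r,z}u=0$ of the form $u=FY$. Here $F(s)$ is a row of two functions on $\Omega$, and $Y(s)\in\C^2$ solves
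\begin{equation}\label{system}
Y'=(Z+A/s)Y
\end{equation}
for a constant matrix $A$ to be found. Note that $(FY)'=(\nabla F)Y$, where $\nabla F:=F'+F(Z+A/s)$.

\subsection{Two spaces of formal series}

Fix $\epsilon>0$ with $2\epsilon\le t_0$, $\epsilon^2C_R<1$ and $\epsilon^2<\tau$. A formal series $a=\sum_{n\ge1}a_ns^{-n}$ has the Borel transform $\hat a(q)=\sum_{n\geq 1} a_nq^{n-1}/(n-1)!$, and
$$\widehat{ab}(q)=\int_0^q\hat a(q-q')\hat b(q')\,dq',\qquad \widehat{a'}(q)=-q\,\hat a(q).$$
Let $\cG$ be the Banach space of scalar series for which $\hat a$ is holomorphic and bounded on $|q|<\epsilon$, with the supremum norm. Let $\h_*=e^{t_0\rho}\h$, with norm $\|e^{-t_0\rho}\cdot\|$. By (H2), $R$ and $\av\cdot$ extend continuously to $\h_*$. Let $\cG_\h\supset\cG$ be the Banach space of series for which $\hat a$ is holomorphic on $|q|<\epsilon$ with values in $\h_*$, and
$$\|a\|:=\sup_{|q|<\epsilon}\|e^{-|\im q|\rho}\,\hat a(q)\|_\h<\infty.$$
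The weights matter only when $\rho$ is unbounded. Since $V(s)=\int_0^\infty e^{-qs}J_0(q\rho)\,dq$ for $s>0$, we identify $V$ with the series having $\hat V(q)=J_0(q\rho)$. This is the odd series $s^{-1}-\frac12\rho^2s^{-3}+\dots$.

\begin{lemma}\label{ops}
The products $\cG\times\cG\to\cG$ and $\cG\times\cG_\h\to\cG_\h$, and the mean $\cG_\h\to\cG$, are bounded. We have $V\in\cG_\h$. Multiplication by $V$ is bounded on $\cG_\h$, and there $\|R\|\le C_R$, $\|\partial_s\|\le\epsilon$.
\end{lemma}

\begin{proof}
The bounds follow from (H2), from $|J_0(q\rho)|\le e^{|\im q|\rho}$, and from the equality $|\im(q-q')|+|\im q'|=|\im q|$ on the segment $[0,q]$. It remains to see that $\hat V$ and $\widehat{Va}$ are holomorphic in $\h_*$. They are so after multiplication by the indicator of $\{\rho\le n\}$, and these truncations converge uniformly in $\h_*$ because $t_0\ge2\epsilon$.
\end{proof}

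\subsection{The normal form}

\begin{proposition}\label{normal}
There are an analytic matrix $A$ and an analytic row $F\in e_1^T+\cG_\h^2$ with the following properties.

{\rm (i)}. The row $g:=\nabla^2F-zF+2rVF\in\cG_\h^2$ satisfies $\av g=0$ and $QF=Rg$.

{\rm (ii)}. At $r=0$ we have $A=0$ and $F=e_1^T$. Moreover $A(-r,z)=SA(r,z)S$ and $F(-r,z;-s)=F(r,z;s)S$.

{\rm (iii)}. $\tr A=0$ and $\tr(ZA)=A_{21}+zA_{12}=-2r$.

{\rm (iv)}. At $z=0$ we have $A_{11}=-\det A$ and $A_{12}=-2\beta^2r+O(r^2)$, and the coefficient of $1/s$ in $\av F$ is $\beta^2r\,e_1^T+O(r^2)$.
\end{proposition}

\begin{proof}
We put $F=e_1^T(1+m)+B$, with a matrix $m\in\cG^{2\times2}$ and a row $B\in\cG_\h^2$, and solve
\begin{align}
m'+[m,Z]+(1+m)A/s+2r\,e_2\av{VF}&=0,\label{eqm}\\
B-R(\nabla^2B-zB+2rVF)&=0.\label{eqB}
\end{align}
By Lemma \ref{ops}, the left hand sides form a continuous polynomial map of $(A,m,B,r,z)$ into $\cG^{2\times2}\times\cG_\h^2$. It vanishes when $A,m,B$ and $r$ do. Its derivative in $(A,m,B)$ at the origin is
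$$(A,m,B)\mapsto\big(m'+[m,Z_0]+A/s,\ B-RB''-2RB'Z_0\big).$$
We claim that this is an isomorphism. In the second component, $1-R\partial_s^2$ is invertible because $\epsilon^2C_R<1$. The map $B\mapsto RB'Z_0$ commutes with it and has square zero, so the second component is invertible.

For the first component, define a bounded operator $I$ on $\cG$ by $\widehat{Ia}(q)=-(\hat a(q)-\hat a(0))/q$. Then $I(a')=a$, and the kernel of $I$ is spanned by $1/s$. Thus $m'+[m,Z_0]+A/s=a$ is equivalent to
$$m+[Im,Z_0]=Ia,\qquad A=\hat a(0)-[\hat m(0),Z_0].$$
Since $Z_0^2=0$, the cube of the map $m\mapsto[Im,Z_0]$ vanishes. So these equations have a unique solution, and the claim is proved.

The implicit function theorem gives a unique small solution of \eqref{eqm}--\eqref{eqB}, holomorphic in $(r,z)$. By uniqueness it is real for real parameters and vanishes at $r=0$.

(i). By \eqref{eqB}, $\av B=0$. Hence $\av F=e_1^T(1+m)$ and $QF=B=Rg$. The two rows of \eqref{eqm} read
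$$\nabla\av F=e_2^T(1+m),\qquad\nabla\big(e_2^T(1+m)\big)=z\av F-2r\av{VF},$$
which gives $\av g=0$.

(ii). The series $V$ is odd and $SZS=-Z$. So the equations are invariant under $(A,m(s),B(s),r)\mapsto(SAS,Sm(-s)S,B(-s)S,-r)$, and uniqueness applies again.

(iii). Write $m=\sum m^{(n)}s^{-n}$. The coefficients of $s^{-1}$ and $s^{-2}$ in \eqref{eqm} give
\begin{equation}\label{coef}
A+[m^{(1)},Z]=-2rN,\qquad -m^{(1)}+m^{(1)}A+[m^{(2)},Z]=-2rNm^{(1)}.
\end{equation}
Take the trace of the first identity, and of its product with $Z$.

(iv). Let $z=0$. For any matrix $X$,
$$[X,Z_0]=\begin{pmatrix}-X_{21}&X_{11}-X_{22}\\0&X_{21}\end{pmatrix}.$$
The first identity in \eqref{coef} gives $A_{11}=m^{(1)}_{21}$, $A_{12}=m^{(1)}_{22}-m^{(1)}_{11}$ and $A_{21}=-2r$. The $(2,1)$ entry of the second then becomes $A_{11}=A_{11}^2+A_{12}A_{21}=-\det A$.

Let a dot denote $\partial_r$ at $r=0$. Then $\dot m'+[\dot m,Z_0]+\dot A/s=-2\av VN$, where $\av V=s^{-1}-\beta^2s^{-3}+O(s^{-5})$. Entry by entry we find
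$$\dot m_{21}=-\beta^2s^{-2}+O(s^{-4}),\qquad \dot m_{11}=-\dot m_{22}=\beta^2s^{-1}+O(s^{-3}),$$
and finally $\dot A_{12}=-2\beta^2$ and $\dot m_{12}=O(s^{-2})$.
\end{proof}

The function $-\det(A/r)$ is analytic, even in $r$, and equal to $4\beta^2$ at the origin. We can therefore define the analytic function
\begin{equation}\label{ell}
\ell(r,z):=r\sqrt{-\det(A/r)}=2\beta r\big(1+O(|r|^2+|z|)\big).
\end{equation}
By (iii) we have $A^2=\ell^2$ and $ZA+AZ=-2r$, so that
\begin{equation}\label{square}
(Z+A/s)'+(Z+A/s)^2=z-\frac{2r}s+\frac{\ell^2-A}{s^2}.
\end{equation}

The series $F$ need not converge. We turn it into a function by setting
$$\cL a(s):=\int_0^\epsilon e^{-qs}\hat a(q)\,dq,\qquad \cF:=e_1^T+\cL(F-e_1^T).$$
Only real $q$ occur here, so $\|\cL a(s)\|_\h\le\|a\|/s$. In particular $\cF\to e_1^T$ and $\cF'\to0$ as $s\to\infty$. By Watson's lemma, each $a\in\cG$ is the asymptotic expansion of $\cL a$.

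\begin{lemma}\label{approx}
The entries of $\cF(s)$ lie in $D(T)$, and $T\cF=\cL g$. For every solution $Y$ of \eqref{system} we have $\cP_{r,z}(\cF Y)=\mathcal EY$ on $s\ge1$. Here $\mathcal E(s)\in\h^2$ is analytic, and $\|\mathcal E(s)\|\le Ce^{-\epsilon s}$ uniformly in $(r,z)$.
\end{lemma}

\begin{proof}
Proposition \ref{normal}(i) gives $Q\cF=R\cL g$ and $\av{\cL g}=0$, which is the first claim. Thus $\mathcal E=\cL g-(\nabla^2\cF-z\cF+2rV\cF)$. The map $\cL$ commutes with $\partial_s$ and with constant matrices. By \eqref{square} we only have to control multiplication by $b\in\{s^{-1},s^{-2},V\}$.

Each such $b$ equals $\int_0^\infty e^{-qs}\hat b(q)\,dq$ with $|\hat b(q)|\le1+q$. Hence $b-\cL b=O(e^{-\epsilon s})$, and for $a\in\cG_\h$,
$$b\,\cL a-\cL(ba)=\int_\epsilon^\infty e^{-qs}\int_0^\epsilon\hat b(q-q')\hat a(q')\,dq'\,dq=O(\|a\|e^{-\epsilon s})$$
in $\h$, for $s\ge1$.
\end{proof}

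\subsection{The solutions of the effective system}

A fundamental matrix of \eqref{system} is $\Phi(s)=G(s)(2s)^A$, where $G=\sum_{n\ge0}G_ns^n$ and
\begin{equation}\label{rec}
G_0=1,\qquad nG_n-[A,G_n]=ZG_{n-1}.
\end{equation}
Since $A$ is small, $G$ is entire in $s$ and analytic. Gronwall's inequality, in a norm on $\C^2$ for which $\|Z_0\|\le\epsilon/8$, gives for small $(r,z)$
\begin{equation}\label{growth}
\|\Phi(s)\|+\|\Phi'(s)\|\le Ce^{\epsilon s/4},\qquad s\ge1.
\end{equation}

Put $\ell_1=\ell$, $\ell_2=-\ell$, and
\begin{equation}\label{pj}
p_j:=\frac{\ell_j-A_{11}}{A_{21}},\qquad \lambda_j:=(1,p_j),\qquad\mbox{so that }\lambda_jA=\ell_j\lambda_j.
\end{equation}
The $p_j$ are analytic, with $p_1=-\beta$ and $p_2=\beta$ at the origin. Since $A_{11}$ is even in $r$ and vanishes at $r=0$, we have $p_1(0,z)=-p_2(0,z)$.

\begin{lemma}\label{whit}
Let $r>0$ and $z\in\R$ be small. If $z\le0$, no non-zero solution of \eqref{system} lies in $L^2(1,\infty)$. If $z=k^2$ with $k>0$, and $\alpha=r/k>\ell$, the solutions in $L^2(1,\infty)$ are the multiples of $\Phi d$, where
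\begin{equation}\label{conn}
\lambda_jd=\frac1\pi(1-kp_j)\,k^{\ell_j}\,\Gamma(1-2\ell_j)\,\Gamma(\alpha+\ell_j)\sin\pi(\alpha+\ell_j).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{square}, $y_j=\lambda_jY$ solves the Whittaker equation
$$y_j''=\Big(z-\frac{2r}s+\frac{\ell_j^2-\ell_j}{s^2}\Big)y_j.$$
For $z\le0$, the Liouville--Green asymptotics show that its non-zero solutions oscillate with amplitude of order $(|z|+2r/s)^{-1/4}$. They are not square integrable.

For $z=k^2$, the matrix $Z$ has the distinct eigenvalues $\mp k$. So \eqref{system} has a basis of solutions $(2ks)^{\pm\alpha}e^{\mp ks}\big((1,\mp k)^T+o(1)\big)$ at infinity \cite[Chapter 5]{CL}. Let $Y=\Phi d$ be the decaying one. Its behaviour at infinity identifies $y_j=(1-kp_j)W_{\alpha,1/2-\ell_j}(2ks)$. At the origin we have $y_j=(2s)^{\ell_j}\lambda_jd+O(s^{1-\ell})$, while by \cite[Chapter 13]{AS}
$$\lim_{\zeta\downarrow0}\zeta^{-\ell_j}W_{\alpha,1/2-\ell_j}(\zeta)=\frac{\Gamma(1-2\ell_j)}{\Gamma(1-\alpha-\ell_j)}.$$
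The reflection formula for $\Gamma$ now gives \eqref{conn}.
\end{proof}

\section{Reduction of $\Hr$ to the effective system}

\subsection{The exact boundary condition}

Fix a parity $\pm$. Let $\eta=\epsilon/2$ and $X_t:=e^{ts}\cD_\pm$, with the norm $\|e^{-ts}\cdot\|_{\cD_\pm}$. By (H3), the form of $\cP_{r,z}$ defines bounded operators $X_t\to X_{-t}^*$ for $t=\eta$ and $t=-\eta$, and they are affine in $(r,z)$. Put $u_+^0=1$ and $u_-^0=s$.

\begin{lemma}\label{fred}
The operator $\cP_{0,0}:X_\eta\to X_{-\eta}^*$ is onto, with kernel $\C u_\pm^0$. The operator $\cP_{0,0}:X_{-\eta}\to X_\eta^*$ is injective, and its range is the annihilator of $u_\pm^0$.
\end{lemma}

\begin{proof}
The second statement is the dual of the first. To prove the first, we split along $\Pi$ and $Q$. On ${\rm Ran}\,Q$, the form conjugated by $e^{\eta s}$ has real part $\|u'\|^2+\|T^{1/2}u\|^2-\eta^2\|u\|^2$. This is coercive, so the operator is invertible there.

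On ${\rm Ran}\,\Pi$ the operator is $-\partial_s^2$ with the Neumann or Dirichlet condition, and the kernel is as stated. Every functional there has the form $\phi\mapsto\int(\bar\phi g_0+\bar\phi'g_1)$ with $g_0,g_1\in e^{\eta s}L^2$. A preimage is given by $u(0)=0$, $u'=g_1-\int_0^sg_0$, because integration from $0$ is bounded on $e^{\eta s}L^2$.
\end{proof}

Let $\chi$ be a smooth real function with $\chi=0$ for $s\le1$ and $\chi=1$ for $s\ge2$.

\begin{proposition}\label{reduce}
There are analytic $b_\pm\in\C$ and $v_\pm\in X_{-\eta}$, with $b_\pm(0,z)=0$, such that the kernel of $\cP_{r,z}$ in $X_\eta$ is spanned by
\begin{equation}\label{upm}
u_\pm=\chi\cF\Phi c_\pm+v_\pm,\qquad c_+=(1,b_+)^T,\quad c_-=(b_-,1)^T.
\end{equation}
Moreover $\av{u_\pm}\not\equiv0$. For small $r>0$ and small real $z$, the number $-z/(2r^2)$ is an eigenvalue of $\Hr$ of parity $\pm$ if and only if $\Phi c_\pm\in L^2(1,\infty)$. It is then simple within that parity.
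\end{proposition}

\begin{proof}
By Lemma \ref{approx} and \eqref{growth}, the functions $\phi_j=\chi\cF\Phi e_j$ are analytic in $X_\eta$. The functions $\cP_{r,z}\phi_j$ are supported in $s\ge1$ and are $O(e^{-3\epsilon s/4})$ in $\h$. Hence they are analytic in $X_\eta^*$. At the origin $\phi_1=\chi$ and $\phi_2=\chi s$, and
$$\int_0^\infty-(\chi s)''\,u_+^0\,ds=-1,\qquad\int_0^\infty-\chi''\,u_-^0\,ds=1.$$
In the even case, Lemma \ref{fred} therefore shows that $(v,b)\mapsto\cP_{r,z}v+b\,\cP_{r,z}\phi_2$ is an isomorphism $X_{-\eta}\oplus\C\to X_\eta^*$ at the origin, and hence nearby. Let $(v_+,b_+)$ be the preimage of $-\cP_{r,z}\phi_1$. In the odd case we exchange $\phi_1$ and $\phi_2$. This gives analytic solutions \eqref{upm}.

At $r=0$ we have $\cF\Phi=(\cosh\sqrt zs,\ z^{-1/2}\sinh\sqrt zs)$, and these two entries already solve the even and the odd problem. By uniqueness they are $u_+$ and $u_-$, and $b_\pm(0,z)=0$. By continuity $\av{u_\pm}\not\equiv0$.

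A small perturbation of a surjective operator with one-dimensional kernel has the same two properties. So $u_\pm$ spans the kernel in $X_\eta\supset\cD_\pm$, and we have an eigenvalue exactly when $u_\pm\in\cD_\pm$. Let $Y=\Phi c_\pm$. If $Y\in L^2(1,\infty)$, then $u_\pm\in\cD_\pm$, because $\cF$, $\nabla\cF$ and $T\cF$ are bounded on $s\geq 1$. Conversely, if $u_\pm\in\cD_\pm$, then $\av\cF Y$ and $\av{\nabla\cF}Y$ are square integrable at infinity. As $\av\cF\to e_1^T$ and $\av{\nabla\cF}\to e_2^T$, so is $Y$.
\end{proof}

\subsection{The first Taylor coefficients}

\begin{lemma}\label{taylor}
We have $b_+(r,0)=-2\kappa r^2+O(r^3)$ and $b_-(r,0)=2\beta^2(\mu-1)r+O(r^2)$.
\end{lemma}

\begin{proof}
Set $z=0$ and expand $u_\pm=\sum_{j\geq 0} r^ju_\pm^j$. We compute the behaviour of $\av{u_\pm^j}$ at infinity in two ways.

First we use \eqref{upm}. Since $Z_0^2=0$ and $A=O(r)$, the recursion \eqref{rec} gains a factor $r$ every two steps. So each Taylor coefficient of $G$ in $r$ is a polynomial in $s$. Those of $(2s)^A$ are polynomials in $\ln2s$, and those of $\av{v_\pm}$ decay exponentially. Thus each $\av{u^j_\pm}$ has an asymptotic expansion in the monomials $s^n\ln^i2s$. The terms with $i=0$ are those of $\av FGc_\pm$.

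Write $\av FG=\sum_{n\in\mathbb Z}C_ns^n$, where the rows $C_n$ are formal power series in $r$. By \eqref{rec} and Proposition \ref{normal}(ii), $G(-r;-s)=SG(r;s)S$, whence $C_n(-r)=(-1)^nC_n(r)S$. At $r=0$ we have $G=1+sZ_0$, and $G_1=Z_0+[A,Z_0]+O(r^2)$. Together with Proposition \ref{normal}(iv) this gives
$$C_0=\big(1+O(r^2),\ \beta^2r+O(r^3)\big),\qquad C_1=\big(2r+O(r^3),\ 1+O(r^2)\big).$$
Therefore
\begin{equation}\label{match}
C_0c_+=1+O(r^2),\quad C_1c_+=2r+b_++O(r^3),\quad C_0c_-=b_-+\beta^2r+O(r^3).
\end{equation}

Next we use the equations $(-\partial_s^2+T)u^j_\pm=2Vu_\pm^{j-1}$. They imply $\av{u_\pm^j}''=-2\av{Vu_\pm^{j-1}}$, which is locally integrable on $[0,\infty)$ by (H3), and $\av{u_+^j}'(0)=\av{u_-^j}(0)=0$.

In the even case $\av{u^1_+}'=-2w$. By \eqref{match}, the expansion of $\av{u_+^1}$ has no constant term. Hence $u_+^1=-2W+2\varphi$, where
$$W=\av{s\arsinh(s/\rho)-\sqrt{s^2+\rho^2}}=s\ln2s-s+O(s^{-1}).$$
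An integration by parts gives
$$\av{u_+^2}'=4wW-4\int_0^sw^2-4\int_0^s\av{V\varphi}=4s\ln2s-8s-2\kappa+o(1).$$
So the coefficient of $s$ is $2$ in $\av{u_+^1}$ and $-2\kappa$ in $\av{u_+^2}$. Comparison with $C_1c_+$ yields $b_+$.

In the odd case,
$$\av{u_-^1}=-\av{s\sqrt{s^2+\rho^2}+\rho^2\arsinh(s/\rho)}+{\rm const}\cdot s.$$
Its constant term is $\av{\rho^2\ln\rho}-\av{\rho^2}/2=\beta^2(2\mu-1)$. Comparison with $C_0c_-$ yields $b_-$.
\end{proof}

\section{Spectral analysis of $\Hr$}

\subsection{The eigenvalue equations}

We shall need the following deformation of $h_0$:
\begin{align}
h(\alpha,\ell)&:=\frac1{2\ell}\ln\left[\sqrt{\frac{\alpha+\ell}{\alpha-\ell}}\,\frac{\Gamma(\alpha+\ell)}{\Gamma(\alpha-\ell)}\right]-\ln\alpha\nonumber\\
&=\frac12\int_{-1}^1\big[h_0(\alpha+t\ell)+\ln(1+t\ell/\alpha)\big]\,dt.\label{defh}
\end{align}

\begin{proposition}\label{rule}
There are analytic functions $\theta_\pm$, with $\theta_+(r,0)=\kappa r+O(r^2)$ and $\theta_-(0,0)=-\mu$, such that the following holds for small $r>0$ and all $\alpha\ge r^{2/3}$. Evaluate $\ell$ and $\theta_\pm$ at $(r,r^2/\alpha^2)$, and put $\Lambda_\pm:=L-h(\alpha,\ell)+\theta_\pm$. Then $-1/(2\alpha^2)$ is an even eigenvalue of $\Hr$ if and only if
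\begin{equation}\label{even}
\cot\pi\alpha=\cot(\pi\ell)\tanh(\ell\Lambda_+),
\end{equation}
and an odd eigenvalue if and only if
\begin{equation}\label{odd}
\tan\pi\alpha=\tan(\pi\ell)\tanh(\ell\Lambda_-).
\end{equation}
\end{proposition}

\begin{proof}
Define $\theta_\pm$ by
\begin{equation}\label{theta}
2\ell(\theta_\pm-2\gamma)=\ln\left[\pm\frac{\lambda_1c_\pm}{\lambda_2c_\pm}\,\frac{\Gamma(1+2\ell)}{\Gamma(1-2\ell)}\sqrt{\frac{1-zp_2^2}{1-zp_1^2}}\,\right].
\end{equation}
The bracket is analytic. It equals $1$ at $r=0$, where $b_\pm=0$ and $p_1=-p_2$. By \eqref{ell}, $\theta_\pm$ is analytic.

Let $k=r/\alpha$. By Lemma \ref{whit} and Proposition \ref{reduce}, we have an eigenvalue exactly when $(\lambda_1d)(\lambda_2c_\pm)=(\lambda_2d)(\lambda_1c_\pm)$. From $p_1-p_2=2\ell/A_{21}$, $p_1p_2=-A_{12}/A_{21}$ and Proposition \ref{normal}(iii) we obtain
$$(1-kp_1)(1+kp_2)=-\frac{2k(\alpha+\ell)}{A_{21}},\qquad(1+kp_1)(1-kp_2)=-\frac{2k(\alpha-\ell)}{A_{21}},$$
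and hence
$$\frac{1-kp_2}{1-kp_1}=\sqrt{\frac{\alpha-\ell}{\alpha+\ell}}\sqrt{\frac{1-zp_2^2}{1-zp_1^2}}.$$
With \eqref{conn}, \eqref{defh} and \eqref{theta}, the eigenvalue condition becomes
$$\sin\pi(\alpha+\ell)=\pm e^{2\ell\Lambda_\pm}\sin\pi(\alpha-\ell).$$
Expanding the sines gives \eqref{even} and \eqref{odd}.

Finally let $z=0$, so that $A_{21}=-2r$ and $A_{11}=\ell^2$. The Gamma factors contribute $-4\gamma\ell+O(\ell^3)$ to \eqref{theta}. Lemma \ref{taylor} then gives
\begin{align*}
\theta_+&=\frac1{2\ell}\ln\frac{1+p_1b_+}{1+p_2b_+}+O(r^2)=\frac{b_+}{A_{21}}+O(r^2)=\kappa r+O(r^2),\\
\theta_-&=\frac1{2\ell}\ln\frac{\ell-\ell^2-2rb_-}{\ell+\ell^2+2rb_-}+O(r^2)=-1-\frac{2rb_-}{\ell^2}+O(r^2)=-\mu+O(r).\qedhere
\end{align*}
\end{proof}

\subsection{Location of the roots}

\begin{proposition}\label{roots}
Let $r$ be small. In the range $\alpha\ge r^{2/3}$, equation \eqref{even} has exactly one root $\alpha_n^+$ in $(n,n+1)$ for each $n\ge0$, and \eqref{odd} has exactly one root $\alpha_n^-$ in $(n,n+1)$ for each $n\ge1$. There are no other roots. Uniformly in $n$,
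\begin{equation}\label{rootest}
f(\alpha_n^+)=\kappa r+O(r^2L^3),\qquad\alpha_n^-=n+4\beta^2r^2\big(L-h_0(n)-\mu\big)+O(r^3).
\end{equation}
\end{proposition}

\begin{proof}
For $\alpha\ge r^{2/3}$ put $\nu=L+1/\alpha$, so that $r\nu=O(r^{1/3})$ and $r^2\nu^3=O(1)$. Consider complex $\alpha'$ with $|\alpha'-\alpha|\le\alpha/4$, and $z=(r/\alpha')^2=O(r^2\nu^2)$. By Lemma \ref{lemf}(i) and Cauchy's estimates, $h_0''=O(\alpha^{-3})$ on the disc of twice this radius. The term linear in $t$ drops out of \eqref{defh}, and we get
$$\Lambda_\pm=L-h_0(\alpha')+\theta_\pm(r,0)+O(r^2\nu^3)=O(\nu).$$
Taylor's formula and \eqref{ell} give
\begin{align*}
\pi\cot(\pi\ell)\tanh(\ell\Lambda_+)&=\Lambda_++O(r^2\nu^3),\\
\pi^{-1}\tan(\pi\ell)\tanh(\ell\Lambda_-)&=4\beta^2r^2\big(\Lambda_-+O(r^2\nu^3)\big).
\end{align*}
Thus \eqref{even} and \eqref{odd} take the form
\begin{align}
f(\alpha)&=\kappa r+\delta_+(\alpha),\label{even2}\\
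\pi^{-1}\tan\pi\alpha&=4\beta^2r^2\big(L-h_0(\alpha)+\theta_-(r,0)+\delta_-(\alpha)\big),\label{odd2}
\end{align}
where $|\delta_\pm|+\alpha|\delta_\pm'|\le Cr^2\nu^3$, by Cauchy's estimates once more.

In particular $|\delta_+'|\le Cr^{2/3}(1+\alpha^{-2})$. By Lemma \ref{lemf}(i), $f-\delta_+$ is strictly decreasing between consecutive poles. It runs from $+\infty$ to $-\infty$ on $(n,n+1)$ for $n\ge1$, and from a value of order $r^{-2/3}$ to $-\infty$ on $[r^{2/3},1)$. This gives the roots $\alpha_n^+$. At these roots $f=O(1)$, so $\nu=O(L)$ by Lemma \ref{lemf}(ii). The first estimate in \eqref{rootest} follows.

The right hand side of \eqref{odd2} is positive and $O(r^2\nu)$. On $[r^{2/3},1/2)$ it is $O(r^{4/3})$, while the left hand side is at least $\alpha$, so there is no root. For $\alpha\ge1/2$ its derivative is $O(r^2)$, while that of the left hand side is at least $1$. So each interval $(n-\frac12,n+\frac12)$, $n\geq 1$, contains exactly one root, and $0<\alpha_n^--n=O(r^2L)$. Inserting this in \eqref{odd2} gives the second estimate.
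\end{proof}

\subsection{Convergent expansions}

\begin{proposition}\label{series}
Put $\xi_1=1/L$, $\xi_2=rL$ and $\xi_3=(\ln L)/L$. For small $r$, the number $L\alpha_0^+$ is a convergent power series in $(\xi_1,\xi_2,\xi_3)$. For $n\ge1$, the numbers $\alpha_n^\pm-n$ are power series in $(\xi_1,\xi_2)$, which converge and are bounded on a bidisc, uniformly in $n$.
\end{proposition}

\begin{proof}
We treat the $\xi_j$ as independent complex variables and set $r=\xi_1\xi_2$. Then
$$\xi_1\Lambda_\pm=1+\xi_1(\theta_\pm-h),\qquad\ell\Lambda_\pm=\xi_2\,(\ell/r)\,\xi_1\Lambda_\pm,$$
and \eqref{even} reads
\begin{equation}\label{even3}
\tan\pi\alpha=\frac{\pi\xi_1}{\xi_1\Lambda_+}\cdot\frac{\tan\pi\ell}{\pi\ell}\cdot\frac{\ell\Lambda_+}{\tanh\ell\Lambda_+}.
\end{equation}
For $n\ge1$ put $\alpha=n+a$. The right hand sides of \eqref{even3} and \eqref{odd} are holomorphic and $O(|\xi_1|)$ for $|a|\le1/4$ and small $\xi_1,\xi_2$, uniformly in $n$. By Rouch\'e's theorem each equation has a single, simple root in $|a|<1/4$. It is holomorphic in $(\xi_1,\xi_2)$, and for the actual values of these variables it is $\alpha_n^\pm-n$.

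For $n=0$ put $\alpha=\xi_1a$ with $a$ near $1/2$. Then $z=\xi_2^2/a^2$, $\ell/\alpha=\xi_2(\ell/r)/a$ and $\xi_1\ln\alpha=\xi_1\ln a-\xi_3$. Since
$$h=\frac12\int_{-1}^1\Big[\psi(1+\alpha+t\ell)-\frac1{2(\alpha+t\ell)}\Big]dt-\ln\alpha,$$
the function $\xi_1\Lambda_+$ is holomorphic in $(\xi,a)$ and equals $1+1/(2a)$ at $\xi=0$. After division by $\pi\xi_1$, equation \eqref{even3} reduces at $\xi=0$ to $a=2a/(2a+1)$, of which $a=1/2$ is a simple root. As $L\alpha_0^+\to1/2$ by Lemma \ref{lemf}(ii), the implicit function theorem ends the proof.
\end{proof}

\section{The main theorem and concluding remarks}

Proposition \ref{normal} produced the system \eqref{system}, and Proposition \ref{reduce} showed that no eigenvalue near the threshold is lost or gained in passing to it. By \eqref{apriori} this covers every negative energy. We can now state the result. Recall that $L=\ln(1/r)-2\gamma$, that $h$ is the explicit function \eqref{defh}, and that the negative eigenvalues of $H_C$ are $E_n^C(r)$ and $-1/(2n^2)$. The constants $\beta,\mu,\kappa$ are given by \eqref{betamu} and \eqref{kappa}.

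\begin{theorem}\label{main}
Let $\Hr$ be the operator \eqref{cyl}, for which $\beta=1$ and $\mu=1/2$, or any operator \eqref{general} obeying {\rm (H1)--(H3)}. There are $r_0>0$ and functions $\ell,\theta_+,\theta_-$, real analytic near $(0,0)$, such that the following holds for $0<r<r_0$.

{\rm (i)}. The negative spectrum of $\Hr$ consists of simple eigenvalues
$$E_0^+<E_1^-<E_1^+<E_2^-<E_2^+<\dots,\qquad E_n^\pm=-\frac1{2(\alpha_n^\pm)^2},\quad\alpha_n^\pm\in(n,n+1).$$
The eigenfunction of $E_n^\pm$ has parity $\pm$ in $x$, and on the cylinder it is even in $y$. There is no eigenvalue in $[0,r_0/r^2]$.

{\rm (ii)}. The $\alpha_n^+$, respectively the $\alpha_n^-$, are exactly the solutions $\alpha\ge r^{2/3}$ of
\begin{align*}
\cot\pi\alpha&=\cot(\pi\ell)\,\tanh\big(\ell\,[L-h(\alpha,\ell)+\theta_+]\big),\\
\tan\pi\alpha&=\tan(\pi\ell)\,\tanh\big(\ell\,[L-h(\alpha,\ell)+\theta_-]\big),
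\end{align*}
where $\ell$ and $\theta_\pm$ are evaluated at $(r,r^2/\alpha^2)$.

{\rm (iii)}. We have $\kappa>0$ and, uniformly in $n\ge1$,
\begin{align*}
E_0^+-E_0^C(r)&=-4\kappa r\,\big(L-\ln L+O(1)\big),\\
E_n^+-E_n^C(r)&=-\frac{\kappa r}{n^3L^2}\big(1+O(L^{-1})\big),\\
E_n^-+\frac1{2n^2}&=\frac{4\beta^2r^2}{n^3}\big(L-h_0(n)-\mu+O(r)\big).
\end{align*}
In particular, the Hausdorff distance between $\sigma(\Hr)$ and $\sigma(H_C)$ is asymptotic to $4\kappa r\ln(1/r)$.

{\rm (iv)}. Using the radius $re^{-\kappa r}$ in $H_C$ removes the first order error: uniformly in $n\ge1$,
$$E_0^+-E_0^C(re^{-\kappa r})=O(r^2L^4),\qquad E_n^+-E_n^C(re^{-\kappa r})=O(r^2L/n^3).$$

{\rm (v)}. $L\alpha_0^+$ is a convergent power series in $1/L$, $rL$ and $(\ln L)/L$. For $n\ge1$, the $\alpha_n^\pm$ are power series in $1/L$ and $rL$ with a common bidisc of convergence.
\end{theorem}

\begin{proof}
Part (ii) and the labelling in (i) follow from \eqref{apriori} and Propositions \ref{rule} and \ref{roots}. The ordering holds because $\alpha_n^--n=O(r^2L)$ while $\alpha_n^+-n\sim1/L$. Simplicity and the absence of eigenvalues in $[0,r_0/r^2]$ follow from Proposition \ref{reduce} and Lemma \ref{whit}. On the cylinder, $y\mapsto-y$ maps $u_\pm$ to a multiple of itself and preserves $\av{u_\pm}\not\equiv0$, so it fixes $u_\pm$.

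For (iii), combine Lemma \ref{pos}, \eqref{rootest} and Lemma \ref{lemf}(ii), recalling that $f=0$ at $E_n^C(r)$. The Hausdorff distance equals $E_0^C(r)-E_0^+$, since this is the largest discrepancy and $E_0^+<\inf\sigma(H_C)$. Part (iv) is proved in the same way, because $f=\kappa r$ at $E_n^C(re^{-\kappa r})$. Part (v) is Proposition \ref{series}.
\end{proof}

On the cylinder, (iii) gives $E_1^-=-\frac12-4r^2(\ln r+\gamma+1)+O(r^3)$. This proves that the variational correction $-8(1+\gamma+\ln r)r^2$ reported in \cite{CPR}, where the unit of energy is half of ours, is the true one. Note also that $E_n^->-1/(2n^2)$. Statements about a fixed energy window, such as those of \cite[Theorem 5.1]{CDR}, should therefore be read with the upper end point different from these values.

Some restriction on $r$ is necessary. The attraction in \eqref{cyl} is at least $(x^2+y^2)^{-1/2}$, and planar hydrogen has four eigenvalues below $-1/8$, counted with multiplicity. By the min-max principle $\Hr$ has at least four for large $r$, whereas (i) allows only three. We have not estimated $r_0$, and we have computed only the first Taylor coefficients of $\ell$ and $\theta_\pm$.

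\end{document}
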